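\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\minisec}[1]{\bigskip\noindent{\bf #1.}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Grid}{\operatorname{Grid}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\title{\sc Deciding Partial Well-Order for Permutation Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm that decides from a finite basis whether a permutation class is partially well-ordered, provided that the class contains no symmetry of $\Av(231)$. This covers all classes that omit a monotone permutation, all monotone griddable classes, and all classes of growth rate less than $4$. We show that such a class has an infinite antichain only if it contains one of two periodic obstructions. The main tool is a closing theorem, which attaches a minimal dynamical system to the class and uses it to bend a long path of cells into a cycle.
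\end{abstract}

\section{Introduction}

A \emph{permutation class} is a set of permutations closed under taking subpermutations. Each class has the form $\Av(B)$, the set of permutations avoiding every member of its \emph{basis} $B$. A class is \emph{partially well-ordered} (\emph{pwo}) if it contains no infinite antichain. Much of the structure theory of permutation classes depends on this property. In particular, Vatter's classification of small classes~\cite{small} rests on his theorem that every class of growth rate less than $\kappa\approx2.20557$ is pwo. At $\kappa$ infinite antichains appear, and from there on two questions must be faced.
\begin{enumerate}
\item Can one decide, given a finite set $B$, whether $\Av(B)$ is pwo?
\item The standard infinite antichains are built by repeating a fixed motif. Must a finitely based class that is not pwo contain an antichain of this kind?
\end{enumerate}

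Atkinson, Murphy, and Ru\v{s}kuc~\cite{amr} answered the first question when $|B|=1$; see Cherlin~\cite{cherlin} and Huczynska and Ru\v{s}kuc~\cite{hr} for the general problem. Murphy and Vatter~\cite{mv} determined which monotone grid classes are pwo, but their theorem does not say which subclasses of the other grid classes are. Bevan, Brignall, and Ru\v{s}kuc~\cite{bbr} characterized the labelled form of the property for subclasses of grid classes with at most one cycle in each component, and the unlabelled form in certain cases. For graphs, Dumas and Lopez~\cite{dl} characterized the labelled form in hereditary classes of bounded clique-width, and Duron, M\"ahlmann, and Toru\'nczyk~\cite{dmt} proved that the labelled form forces bounded clique-width. These results supply no finite witness to the failure of pwo in a general class of unbounded width, and an algorithm needs such a witness.

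We answer both questions under one hypothesis.

\begin{theorem}\label{main}
There is an algorithm which, given a finite set $B$ such that $\Av(B)$ contains none of $\Av(132)$, $\Av(213)$, $\Av(231)$, and $\Av(312)$, decides whether $\Av(B)$ is pwo.
\end{theorem}

The answer to the second question is Theorem~\ref{structure}. The hypothesis says that each of the four patterns is avoided by some member of $B$. The four excluded classes have growth rate $4$, and each contains all monotone permutations and either all layered permutations or all their reverses. Theorem~\ref{main} therefore applies to every finitely based class that omits a monotone permutation, that is monotone griddable, that consists of merges of boundedly many monotone sequences, or that has upper growth rate less than $4$. We do not settle the problem for all finite bases; Section~\ref{remarks} describes what remains.

Section~\ref{threads} introduces the first obstruction, a periodic thread that is blocked at both ends. Sections~\ref{cores} and~\ref{bounded} show that it is the only obstruction in classes of bounded width. Section~\ref{germs} finds an infinite path of cells in the limit of any other unobstructed class, and Section~\ref{closing} closes this path into a cycle, which is the second obstruction. The algorithm is assembled in Section~\ref{algorithm}.

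Throughout, $\C=\Av(B)$, where $B$ is finite and its members have length at most $k$. Thus a permutation lies in $\C$ as soon as its subpermutations of length at most $k$ do. We identify a permutation with its plot. Each point has two \emph{coordinates}, one on each axis, and an \emph{embedding} is an injection preserving the orders on both axes. A quasi-order is pwo if it has no \emph{bad} sequence, that is, no infinite sequence with $x_i\not\le x_j$ for all $i<j$. The rest of this section collects our basic tools.

\minisec{Monotone grid classes}
Let $\M$ be a matrix whose cells are increasing, decreasing, or empty. The class $\Grid(\M)$ consists of the permutations whose plots can be cut by horizontal and vertical lines into cells of the prescribed kinds. The \emph{row/column graph} of $\M$ joins a row and a column when their common cell is nonempty. We call $\Grid(\M)$ \emph{cyclic} if this graph is a cycle. We use two known facts.
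\begin{itemize}
\item[(G1)] A cyclic grid class is not pwo~\cite{mv}.
\item[(G2)] Suppose that the row/column graph is a forest, and that the rows and columns are directed so that the row and column of each cell order its points in the same way. Then the points of any $\M$-gridded permutation can be listed in an order that agrees with the direction of every row and column~\cite{geom,vw}.
\end{itemize}

\minisec{Width}
The \emph{intervals} of a set $S$ of points of $\pi$ are its maximal runs of consecutive positions and its maximal runs of consecutive values. Let $f(S)$ be their total number. A \emph{decomposition} of $\pi$ is a rooted binary tree of sets of points, in which the root is $\pi$, the leaves are singletons, and every other node is the disjoint union of its two children. The \emph{width} of $\pi$ is the minimum over all decompositions of the largest value of $f$ at a node. It does not increase on passing to a subpermutation. The \emph{incidence graph} of $\pi$ joins points that are consecutive in position or in value. Its treewidth and the width of $\pi$ are bounded by explicit linear functions of each other~\cite{ar,bienstock}.

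\minisec{Frames and trails}
A \emph{strip} is a convex subset of an axis together with a direction, and a \emph{frame} is a finite family of disjoint strips. The point $q$ \emph{precedes} the point $p$ if some strip contains a coordinate of each and that of $q$ comes first. A \emph{trail} is a sequence $p_1,\dots,p_n$ of distinct points, with all coordinates in the strips, such that $p_{i+1}$ precedes $p_i$, while $p_j$ does not precede $p_i$ for $j\ge i+2$. It is an \emph{$r$-trail} if the frame has at most $r$ strips. Trails are essentially the grid pin sequences of Brignall~\cite{brignall}. They include the increasing oscillations and the coils of~\cite{bbr}, and they matter because they are shortest paths.

\begin{lemma}\label{closure}
Suppose that $\pi$ has no $r$-trail of $N$ points, and fix a frame with at most $r$ strips. Let $S_0\subseteq\dots\subseteq S_N$ be sets of points whose coordinates all lie in the strips, such that for $t<N$ every point preceding a point of $S_t$ lies in $S_{t+1}$. Then some set $Z$ with $S_0\subseteq Z\subseteq S_N$ contains every point that precedes one of its points.
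\end{lemma}
\begin{proof}
Let $Z$ consist of the points that can be reached from $S_0$ by repeatedly passing to a preceding point. A shortest such route has fewer than $N$ points, since otherwise its first $N$ points would form a trail. Hence $Z\subseteq S_N$.
\end{proof}

Consider a trail with $n\ge3$. Two successive steps cannot use the same strip, as then $p_{i+2}$ would precede $p_i$. Hence $p_{i+1}$ precedes $p_i$ in exactly one strip $s_i$, and these strips alternate between the axes. The coordinates of $p_{i+1}$ and $p_i$ in $s_i$ form the $i$th \emph{link}. Let $s_0$ and $s_n$ hold the remaining coordinates of $p_1$ and $p_n$. Within each strip the points appear in order of index, except that each link is reversed. So the frame and the \emph{word} $s_0\cdots s_n$ determine the trail as a permutation, and every alternating word arises in this way.

\section{Threads}\label{threads}

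A \emph{type} consists of an abstract frame (the number, order, and directions of the strips on each axis) and a periodic sequence $(s_i)_{i\in\mathbb Z}$ of its strips that alternates between the axes and uses every strip. We write $h$ for the least period. A \emph{thread} of this type in $\pi$ is a sequence $p_a,\dots,p_b$ of distinct points, with $b-a>h$, that has the following property. For $a\le i<b$, let the $i$th link be the coordinates of $p_{i+1}$ and $p_i$, in that order, on the axis of $s_i$. Then there is a frame of the given form in $\pi$ in which each strip $s$ consists exactly of the links with $s_i=s$, in order of index.

Thus no other point of $\pi$ intrudes between the links of a strip. One coordinate of $p_a$ and one of $p_b$ belong to no link, and we call these \emph{loose}. Reversing a thread and the directions of its strips gives another thread.

The end $p_b$ is \emph{open} if its loose coordinate immediately follows the strip $s_b$. It is \emph{extendable} if a further point $p_{b+1}$ extends the thread. This happens precisely when the loose coordinate lies ahead of $s_b$ and is separated from it by exactly one point, which is not $p_a$. Otherwise the end is \emph{blocked}. The same terms apply to $p_a$ by reversal. A thread is \emph{maximal} if neither end is extendable.

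\begin{lemma}\label{propagate}
Let $P=(p_i)$ and $Q=(q_i)$ be threads of the same type, and let $\varphi$ embed $P$ in the permutation in which $Q$ lies. If $\varphi(p_i)=q_i$ for $h+2$ consecutive indices, then $\varphi(p_i)=q_i$ whenever both points exist.
\end{lemma}
\begin{proof}
The point $p_{i+1}$ lies between $p_i$ and the previous link of the strip $s_i$, and $q_{i+1}$ is the only point between $q_i$ and the corresponding link of $Q$. Apply induction, and then reverse both threads.
\end{proof}

\begin{lemma}\label{rigid}
For any two types and any $c$ there is an $m$ with the following property. Let $P$ and $Q$ be threads of these types, with $|P|\ge m$, and let $\varphi$ embed $P$ in the permutation in which $Q$ lies, sending at most $c$ points outside $Q$. Then, after possibly reversing $Q$ and shifting its indices, the types are equal, $\varphi(p_i)=q_i$ whenever both points exist, and the indices of $P$ extend past each end of $Q$ by less than $m$.
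\end{lemma}
\begin{proof}
Each strip of $P$ is mapped monotonically, so its image enters or leaves a strip of $Q$ only boundedly often. For large $m$ there is therefore a long run of indices on which each $\varphi(p_i)=q_{t(i)}$ is an interior point of $Q$ and each strip of $P$ is mapped into a single strip of $Q$. We work on this run, and $h$ denotes the period of $P$.

If $q_v$ precedes $q_u$ then $v\le u+1$. Now let $p_i$ and $p_j$ share a strip, with $j\ge i+2$. Then $t(i)\le t(j)+1$ if $\varphi$ preserves the direction of this strip, and $t(j)\le t(i)+1$ if it reverses it. The points $p_i,p_{i+h},p_{i+2h}$ share both their strips, and three distinct integers cannot be pairwise within $1$. So $\varphi$ treats these two strips alike. Hence it treats all strips alike, and after reversing $Q$ if necessary it preserves all directions.

It follows that $t(i+1)\le t(i)+1$. Suppose that $t(i+1)<t(i)$, where $i+2h$ is still in the run. As $t$ is injective and rises by at most $1$ at a time, it stays below $t(i)$ from then on. This forces $t(i+h)=t(i+2h)=t(i)-1$, which is absurd. So $t$ is a shift on a long run, and there links are mapped to links.

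Two strips of $P$ cannot be mapped into one strip of $Q$, since their links would then interleave. Every strip of $Q$ is met, by periodicity. The frames therefore agree. So do the two periodic sequences, because they agree on a run longer than the sum of their periods. Lemma~\ref{propagate} extends the shift to all common indices.

Finally, suppose that $P$ has $m$ points before the first index of $Q$. By what we have proved, some of their links are mapped into the corresponding strips of $Q$. They would have to come before the first links of those strips, which is impossible. The other end is symmetric.
\end{proof}

A \emph{dumbbell} is a permutation made of a thread with both ends blocked and at most four other points. Put $\ell=(k+1)(h+3)$. A type is \emph{safe} if $\C$ contains no dumbbell whose thread has this type and at least $\ell$ points.

\begin{proposition}\label{dumbbell}
It is decidable whether a type is safe. If some type is not safe, then $\C$ is not pwo. If a type is safe, then every maximal thread of this type that has at least $\ell$ points and lies in a member of $\C$ has an open end.
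\end{proposition}
\begin{proof}
An end that is blocked in $\pi$ remains blocked if we keep only the thread and at most two suitable further points. This proves the last claim.

Given a dumbbell, we may lengthen or shorten its thread by $h$, leaving the loose coordinates and the extra points in the same arrangement among the strips. The result is again a dumbbell. Any $k$ points miss $h+2$ consecutive points of a thread of length at least $\ell$, and adding or removing a period there does not change the pattern that they form. So the operation preserves membership in $\C$ as long as the length is at least $\ell$. To test safety we therefore need only inspect threads of length less than $\ell+h$. Moreover, an unsafe type gives arbitrarily long dumbbells in $\C$.

If $\C$ were pwo, these would include an infinite sequence $A_1<A_2<\cdots$. Choose embeddings of each in the next, and compose them. By Lemma~\ref{rigid}, once the threads are long, each embedding shifts one thread along the other. The shifts add under composition, and the overhang at each end is bounded. Passing to a subsequence, we find $A_i<A_j$ with no overhang at either end. The thread $Q$ of $A_j$ is the longer, so by symmetry it has a point $q_{b+1}$ beyond the image of the last point $p_b$ of the thread of $A_i$. The loose coordinate of $p_b$ then lies ahead of the strip $s_b$, and any point between the two is mapped to $q_{b+1}$, so it is not on the thread. Thus $p_b$ is open or extendable, a contradiction.
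\end{proof}

When there are no long dumbbells, long trails can arise only from threads.

\begin{proposition}\label{trailthread}
From $B$ and $r$ one can compute a finite set $\T_r$ of types with the following property. If they are all safe, then for every $n$ there is an $L(n)$ such that every $r$-trail of $L(n)$ points in a permutation $\pi\in\C$ contains $n$ consecutive points that form, with the same links, a thread of $\pi$ whose type is in $\T_r$.
\end{proposition}
\begin{proof}
The pattern formed by some points of a trail depends only on the order of their indices, the strips containing them, and which of them are consecutive. So for each frame, the words whose trails lie in $\C$ form a regular language, for which we can construct an automaton. Let $g$ bound the numbers of states for all frames with at most $r$ strips. Let $\T_r$ consist of the types with at most $r$ strips and period at most $g$.

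We first find a long periodic piece of the trail. Its word has a long factor $u$ in which no letter makes its first or last appearance. By the pumping lemma we can write the word as $xvy$, with $v$ near the center of $u$ and $1\le|v|\le g$, so that the trail of $xv^jy$ lies in $\C$ for all $j\ge1$. Take $j$ large, and regard this trail as a permutation in its own right. The points corresponding to $v^j$ form a thread in it. Extend this thread maximally.

Suppose that the extension has followed the trail up to a point $p_i$ within the lengthened factor $u$, and that its type calls for the strip $s$ next. If $s_i=s$, then $p_{i+1}$ extends the thread. If $s_i\ne s$, then the end $p_i$ is blocked: the trail has a later link in $s$, and this link separates the earlier links of $s$ from the loose coordinate of $p_i$ if that coordinate lies ahead of them. The same holds at the other end. As the type is safe, the thread must reach an end of $u$. So the original trail has a periodic piece $Q$ comprising nearly half of $u$.

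Now suppose that no $n$ consecutive points of $Q$ form a thread of $\pi$, where we may assume that $n>g+1$. Then some point $z_1\notin Q$ intrudes between the link coordinates of the first $n$ points of $Q$, and some $z_2\notin Q$ does so for the last $n$. In the permutation $Q\cup\{z_1,z_2\}$, the trail is interrupted in at most four places. If $Q$ is long, there is thus a thread of at least $\ell$ points between these two windows. Its maximal extension follows $Q$ and contains neither window. At each of its ends, the next point of $Q$ separates the loose coordinate from its strip. So it has no open end, contradicting Proposition~\ref{dumbbell}.
\end{proof}

\section{Cores}\label{cores}

Fix $r$, and assume in this section that all types in $\T_r$ are safe. All threads have types in $\T_r$, so their periods are at most $g$. We show that long threads can be cut back without affecting anything that matters.

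\begin{lemma}\label{overlap}
For all sufficiently large $D$ the following holds. If two maximal threads of $\pi\in\C$, each with at least $D$ points, share a point that is at least $D$ places from both ends of one of them, then they are equal up to reversal.
\end{lemma}
\begin{proof}
Let the shared point be far from the ends of $T$, and let $T'$ be the other thread. Away from the ends of $T$, the neighbors of $p_i$ in the incidence graph are points $p_j$ of $T$ with $|i-j|\le g+1$. So a long piece of $T'$ lies in $T$. By Lemmas~\ref{rigid} and~\ref{propagate}, the threads have the same type and agree at all common indices.

Suppose that one of them continues past the last point $p_b$ of the other. As the latter is maximal, the next point must be its own first point $p_a$. The loose coordinate of $p_a$ then lies between the last coordinate of a strip and the loose coordinate of $p_b$. So neither end is open, contradicting Proposition~\ref{dumbbell}.
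\end{proof}

Fix such a $D$, larger than $g+3$ and than every relevant $\ell$, and put $K=\max(2D,L(g+3))$. Orient each maximal thread of $\pi\in\C$ that has at least $K+D$ points so that its last end is open, and discard its first $D$ points. We call the remainder an \emph{arm}. The coordinates of an arm form at most $r+1$ runs of consecutive coordinates, its \emph{ports}. There is one port for each strip, where the loose coordinate at the open end counts with the strip that it follows, and one for the other loose coordinate.

Distinct arms $A$ and $A'$ are disjoint. Indeed, by Lemma~\ref{overlap} a common point is among the last $D$ points of both. Let $p_j$ be the earliest common point on $A$. Its coordinate in the link $j-1$ is flanked by coordinates of two earlier points of $A$, and these points are not in $A'$. But $p_j$ is not the first point of $A'$, so each of its coordinates is next to another coordinate of $A'$, a contradiction.

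The first $K$ points of an arm form its \emph{stub}. The \emph{$r$-core} $\pi^\circ$ is obtained by deleting from each arm all points outside its stub. Every port retains a coordinate in the core.

We call a set of permutations \emph{labelled pwo} if it is pwo whenever points carry labels from a pwo quasi-order and embeddings must weakly increase labels; see~\cite{bv}.

\begin{proposition}\label{core}
The $r$-cores of the members of $\C$ have the following properties.
\begin{enumerate}
\item[(1)] Their $r$-trails have bounded length.
\item[(2)] If $\pi^\circ$ has width $w$, then $\pi$ has width at most $(2r+3)w+r+2$.
\item[(3)] If they form a labelled pwo set, then $\C$ is pwo.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) A long $r$-trail of $\pi^\circ$ is a trail of $\pi$, so it contains a thread of $\pi$ with $K+D+1$ points. More than $K$ of these lie in one arm, but only $K$ points of that arm survive in the core.

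(2) Take a decomposition of $\pi^\circ$ of width $w$. In each node, replace the points of a stub by the whole arm if the node contains the first point of the stub, and remove them otherwise. Consecutive points of a stub are adjacent in the incidence graph, so a node splits at most $2w$ stubs. Adding or removing a port increases $f$ by at most $1$. Finally, decompose each arm through its initial segments, which have $f\le r+2$.

(3) Index each arm so that its first index lies in $[0,h)$. Label each point of a stub with its type, its index, and the first and last indices of its arm, and give all other points a neutral label. Compare last indices by size, and all other data by equality. It suffices to show that a labelled embedding $\varphi$ of $\pi^\circ$ in $\sigma^\circ$ extends to an embedding of $\pi$ in $\sigma$.

The image of a stub is an $r$-trail in $\sigma$ of at least $L(g+3)$ points. So it contains $g+3$ consecutive points whose links are pairs of consecutive coordinates of $\sigma$. By its label, $\varphi(p_i)$ is the point $q_i$ of some stub of the same type. The coordinate next to that of $q_i$, on the side of the $i$th link, belongs to $q_{i+1}$. So these $g+3$ points are mapped into a single stub, and by Lemma~\ref{propagate} so is the whole stub. The arm of the target stub is at least as long as the original, and we extend $\varphi$ by $p_i\mapsto q_i$. This maps each port monotonically into the corresponding port. Every port contains a coordinate of the core, so the order among different ports and the remaining coordinates is also preserved.
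\end{proof}

\section{Classes of Bounded Width}\label{bounded}

The result of this section is a permutation counterpart of part of the theorem of Dumas and Lopez~\cite{dl}. We give a direct proof, following the method of Robertson and Seymour~\cite{rs} and of Geelen, Gerards, and Whittle~\cite{ggw}.

The latter authors proved that every integer-valued symmetric submodular function has a linked branch-decomposition of optimal width~\cite[Theorem~2.1]{ggw}. Apply this to the cut function of the incidence multigraph, with an extra root vertex joined to the four extreme points. This function takes the value $2f(S)$ on a set $S$ of points. We obtain that every permutation has a decomposition of optimal width that is \emph{linked}: whenever $S\subseteq Z\subseteq S'$ and $S,S'$ are nodes, some node on the path from $S$ to $S'$ has at most $f(Z)$ intervals.

\begin{theorem}\label{labelled}
A set of permutations of width at most $w$ whose $2w$-trails have bounded length is labelled pwo.
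\end{theorem}
\begin{proof}
Suppose that no $2w$-trail has $N$ points, and fix a linked decomposition of each labelled permutation. For nodes $S\subseteq S'$, let $\rho(S,S')$ be the number of intervals of $S'$ that meet $S$. If $S\subseteq S'\subseteq S''$, then $\rho(S,S'')$ is at most both $\rho(S,S')$ and $\rho(S',S'')$. Call $S\subseteq S'$ \emph{tight} if $\rho(S,S')=f(S)=f(S')$. This means that each interval of $S'$ contains exactly one interval of $S$, so tightness is transitive.

Given a node $S$ with $f(S)=d$, list $S$ and its successive ancestors with $d$ intervals, stopping at the first ancestor with fewer. Let $c(S)$ count the consecutive pairs on this list that are not tight. We claim that $c(S)$ is bounded.

Otherwise Ramsey's Theorem gives nodes $S_0\subset\dots\subset S_{N+1}$ on one list with $\rho(S_i,S_j)=e<d$ for all $i<j$. Let $J_1,\dots,J_e$ be the intervals of $S_{N+1}$ that meet $S_0$. For $t\le N$, all coordinates of $S_t$ lie in these intervals, and those in any one of them lie in a single interval of $S_{t+1}$. Split each $J_i$ next to a coordinate of $S_0$ into two strips, directed away from the split. Lemma~\ref{closure} gives a set $Z$ between $S_0$ and $S_N$ that meets each strip in an initial segment. Then $f(Z)\le e<d$, contradicting linkedness.

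Define the \emph{priority} of $S$ to be $(f(S),c(S))$, ordered lexicographically. There are finitely many priorities. For nodes of any of our decompositions, write $S\preceq S'$ if they have the same number of intervals on each axis, and some labelled embedding of $S$ in $S'$ maps each interval into the corresponding one. This quasi-order has two properties.
\begin{itemize}
\item[(a)] If $S$ is a descendant of $S'$ with the same priority, and no node between them has smaller priority, then the pair is tight, so $S\preceq S'$.
\item[(b)] If a set of nodes is not pwo, then neither is the set of their children. For the leaves are pwo, and there are only finitely many ways in which the intervals of two children can be interleaved and merged into those of their parent.
\end{itemize}

Call $(\X,q)$ \emph{sealed} if $\X$ is a set of nodes that is not pwo, while the following set is pwo: the nodes of priority at most $q$ that are proper descendants of a member of $\X$, with all intermediate nodes of priority greater than $q$. If the theorem fails, then the set of roots is sealed for a value $q$ below all priorities. We show that each sealed pair yields one with a larger priority $q'$, which is a contradiction.

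Let $\Y$ consist of the proper descendants of members of $\X$ that are reached through nodes of priority greater than $q$ and have priority greater than $q$ themselves. By (b), $\Y$ is not pwo. Let $q'$ be least such that the members of $\Y$ of priority $q'$ are not pwo. Choose a bad sequence of these, with each term in turn as small as possible, and let $\X'$ be its set of terms.

Consider the descendants that must be pwo for $(\X',q')$ to be sealed. Those of priority at most $q$ are pwo because $(\X,q)$ is sealed. Those of priority strictly between $q$ and $q'$ are pwo by the choice of $q'$. Each of those of priority $q'$ lies in $\Y$, is smaller than its ancestor in $\X'$, and is below that ancestor in $\preceq$ by (a). A bad sequence of them would, as in Nash-Williams's argument, replace a tail of our bad sequence and contradict its minimality. So $(\X',q')$ is sealed.
\end{proof}

\section{The Germ Graph}\label{germs}

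Call a class \emph{trail-free} if, for each $r$, its $r$-trails have bounded length. In this section $\D$ is a trail-free class of unbounded width. We construct an infinite permutation all of whose finite patterns lie in $\D$, and find an infinite path of monotone cells in it. We begin with the usual link between width and balanced separations.

\begin{lemma}\label{unbalanced}
For each $n\ge2$ there are $\pi_n\in\D$ and a set $W_n$ of at least $n$ of its points such that $\pi_n$ cannot be partitioned into at most $n$ sets $Z$, each with $f(Z)\le n$ and $|Z\cap W_n|\le|W_n|/10$.
\end{lemma}
\begin{proof}
Suppose that this fails for some $n$. We show that each set $S$ with $|S|\ge2$ and $f(S)\le10n$ splits into at most $n$ smaller sets with $f\le10n$. This bounds the width of $\D$ by $10n^2$. If $f(S)\le10n-2$, split off one point. Otherwise let $W$ be the set of points of $S$ at the ends of its intervals, so that $n\le|W|\le20n$, and take a partition as in the statement. Each $S\cap Z$ is a proper subset of $S$, and $f(S\cap Z)\le f(Z)+2|Z\cap W|\le5n$.
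\end{proof}

Let $M$ be a nonprincipal ultraproduct of the $\pi_n$, and let $W$ be the ultraproduct of the $W_n$. Thus $M$ is a set of points with two linear orders, and its finite subpermutations lie in $\D$.

A \emph{cut} of an axis is an ultrafilter on the Boolean algebra generated by its intervals $[x,y]$. The cuts form a compact space. A nonprincipal cut divides the axis into a lower part with no maximum and an upper part with no minimum. A \emph{germ} is such a cut together with a choice of side. We say that a convex set \emph{contains} the germ if it includes all coordinates on that side that are close enough to the cut. Equivalently, the germs are the nonprincipal ultrafilters on the algebra generated by all convex sets. So they form a linearly ordered compact space in which convex sets are clopen.

Two cuts, or two germs, on different axes are \emph{adjacent} if every rectangle containing the pair contains a point of $M$. This defines the \emph{cut graph} and the \emph{germ graph}, whose edge sets are closed. We often use the following consequence of compactness. If a clopen set contains all neighbors of a vertex in a closed set of edges, then it contains all neighbors of the nearby vertices as well.

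A finite subgraph of the germ graph defines a matrix, with a row or column for each of its germs, in their natural order. The cell of an edge is increasing if its two germs lie on the same side of their cuts, and decreasing otherwise.

\begin{lemma}\label{forest}
If a finite subgraph of the germ graph is a forest, then every gridded permutation for its matrix occurs in $M$, with each point as close as desired to its edge. Consequently the germ graph has bounded degree.
\end{lemma}
\begin{proof}
Direct each row and column toward its cut, and list the points as in (G2). Choose points of $M$ in this order, each closer to its two germs than all earlier choices. A germ with $m$ neighbors would give every permutation of length $m$, whereas $\D$ omits some permutation.
\end{proof}

A \emph{ray} is a one-way infinite path.

\begin{lemma}\label{ray}
The germ graph contains a ray.
\end{lemma}
\begin{proof}
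Let $\Gamma$ be a finite component of the cut graph, and suppose that $\D$ has no $2|\Gamma|$-trail of $N$ points. Choose disjoint intervals around the cuts of $\Gamma$, so small that at most a tenth of $W$ has a coordinate in their union $V^0$. By compactness we can shrink them repeatedly to get $V^0\supseteq\dots\supseteq V^{N+1}$, such that a point with one coordinate in $V^{t+1}$ has both in $V^t$. Split each interval of $V^0$ within $V^{N+1}$ into two strips, directed away from the split. Let $S_t$ be the set of points with a coordinate in $V^{N+1-t}$. Lemma~\ref{closure}, applied in almost every $\pi_n$, gives a set $Z$ with $f(Z)\le|\Gamma|$ that contains at most a tenth of $W$ and contains every point with a coordinate in $V^{N+1}$.

If all components were finite, then by compactness finitely many such sets would cover $M$. Their successive differences would contradict Lemma~\ref{unbalanced} for large $n$. So the cut graph has an infinite component. Its cuts are nonprincipal, since the two coordinates of a point form a component.

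Let $\xi\eta$ be an edge of this component. Every rectangle of intervals around it contains points on both sides of $\xi$. Indeed, the points in the rectangle have a first and a last coordinate on the axis of $\xi$, and if one of these lay on the wrong side, we could shrink the rectangle to an empty one. Hence each germ over $\xi$ is adjacent to a germ over $\eta$. So the germ graph has an infinite component, and K\"onig's Lemma gives a ray.
\end{proof}

Next we pass to a minimal set, as in topological dynamics.

\begin{lemma}\label{minimal}
The germ graph has a nonempty closed set $H$ of edges such that every component of $H$ is infinite and every ray in $H$ is dense in $H$.
\end{lemma}
\begin{proof}
We first show that every component of the closure of a ray is infinite. Suppose that $\Gamma$ is a finite component, and that $\D$ has no $|\Gamma|$-trail of $N$ points. The ray is disjoint from $\Gamma$. Choose disjoint one-sided neighborhoods of the germs of $\Gamma$ whose union $V^0$ misses some vertex of the ray, and direct them away from their germs. Shrink them repeatedly to get $V^0\supseteq\dots\supseteq V^{N+1}$, such that an edge of the closure with one end in $V^{t+1}$ has both ends in $V^t$.

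The ray contains a finite path from a vertex in $V^{N+1}$ to a vertex outside $V^0$. By Lemma~\ref{forest} we can choose points $p_1,\dots,p_n$ close to its edges, such that $p_{i+1}$ precedes $p_i$ whenever their common germ lies in $V^0$. Apply Lemma~\ref{closure} to these points, with $S_t$ consisting of those that have a coordinate in $V^{N+1-t}$. The resulting set contains $p_1$, and hence every $p_i$. But its coordinates all lie in $V^0$, a contradiction.

Now consider the nonempty closed sets of edges whose components are all infinite. The intersection of a decreasing chain of them is nonempty by compactness. Its components are infinite, because each ball in the germ graph is finite, so the members of the chain eventually agree on it. Zorn's Lemma gives a minimal such set $H$, and the closure of any ray in $H$ must equal $H$.
\end{proof}

Since every tail of a ray is dense, $H$ has no isolated edges.

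\section{Closing a Path into a Cycle}\label{closing}

The following theorem supplies the finite witness that our algorithm needs.

\begin{theorem}\label{close}
Suppose that the finitely based class $\C$ contains no symmetry of $\Av(231)$. If $\C$ has a trail-free subclass of unbounded width, then it contains a cyclic grid class.
\end{theorem}

For motivation, draw points on the graphs of the identity and of an irrational rotation of the circle. Following orbits gives paths of cells of every length, and the orbits never close. However, $k$ points cannot distinguish the rotation from a nearby rational one, whose orbits do close. We imitate this perturbation in $H$. The difficulty is that, on the face of it, nearby paths of $H$ may fold, branch, or twist around one another at every scale. We first find a region where they run in parallel, and then splice them.

Let $M$ and $H$ be obtained from the subclass as in Section~\ref{germs}. From now on, edges and neighbors are those of $H$, and a \emph{rectangle} is a product of two convex sets. Given a nonempty closed set $X$ of germs on one axis, with no isolated points, call $I\times J$ \emph{full} if $I$ contains a germ of $X$ and every such germ has a neighbor in $J$. If $J$ is covered by finitely many convex sets, then a full rectangle contains a full rectangle whose second side is one of them intersected with $J$. This is because one of finitely many closed sets covering $X\cap I$ has nonempty interior.

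\begin{lemma}\label{curve}
Every full rectangle contains a full rectangle $I\times J$ with the following properties, for suitable directions of $I$ and $J$. Each $\xi\in X\cap I$ has exactly one neighbor $\varphi(\xi)$ in $J$, and $\varphi$ is continuous and strictly increasing. A point of $M$ in $I\times J$ comes before $\xi$ in $I$ if and only if it comes before $\varphi(\xi)$ in $J$.
\end{lemma}
\begin{proof}
Among the full subrectangles, choose $I\times J$ to minimize the set $\Pi$ of patterns of length at most $k$ formed by its points. Then each of its full subrectangles contains all of $\Pi$. Call an edge in $I\times J$ \emph{main} if every rectangle around it contains a full rectangle. By the preceding remark and compactness, each $\xi\in X\cap I$ lies on a main edge.

As $X\cap I$ is infinite and degrees are bounded, there are two disjoint main edges. Hence there are two full subrectangles with disjoint projections on both axes. So $\Pi$ is closed under direct sums or under skew sums, as far as lengths permit. By symmetry we assume the former.

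Suppose that a point of the rectangle lies above and to the left of a main edge. Then it lies above and to the left of a full subrectangle, so $\Pi$ is also closed under $\tau\mapsto1\ominus\tau$. Every nonempty member of $\Av(231)$ has the form $\sigma\oplus(1\ominus\tau)$ with $\sigma,\tau\in\Av(231)$. So $\Pi$, and hence $\C$, contains every member of $\Av(231)$ of length at most $k$. This gives $\Av(231)\subseteq\C$, contrary to hypothesis. A point below and to the right of a main edge gives $\Av(312)$ in the same way. Thus for each main edge $\xi\eta$, a point of the rectangle is to the left of $\xi$ if and only if it is below $\eta$.

Let $\xi\eta$ be main, and let $\xi\eta'$ be any edge in the rectangle. There are main edges $\xi_1\eta_1$ arbitrarily close to $\xi\eta$ and disjoint from it. The points close to $\xi\eta'$ lie horizontally between $\xi$ and $\xi_1$, and therefore vertically between $\eta$ and $\eta_1$. Hence $\eta'=\eta$. Likewise $\eta$ has no second neighbor in $I$. So $\varphi$ is well defined and injective. It is increasing by the previous paragraph, and continuous because its graph is closed.
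\end{proof}

A \emph{bundle} consists of a finite connected bipartite graph $\Gamma$ with a distinguished \emph{central} edge, disjoint strips $I_v$ for the vertices $v$ of $\Gamma$, and a family of \emph{sheets}. The sheets are indexed by a nonempty compact ordered set $\Lambda$ with no isolated points. The sheet $\lambda$ is a copy of $\Gamma$ in $H$, with vertices $\lambda_v\in I_v$, and each map $\lambda\mapsto\lambda_v$ is continuous and strictly increasing. The \emph{cells} are the rectangles $I_u\times I_v$ for the edges $uv$ of $\Gamma$. We require the following.
\begin{itemize}
\item[(B1)] Each point of $M$ in a cell comes before $\lambda_u$ in $I_u$ if and only if it comes before $\lambda_v$ in $I_v$. The only neighbor of $\lambda_v$ in $I_u$ is $\lambda_u$.
\item[(B2)] Every edge of $H$ in the central cell lies on a sheet.
\end{itemize}
We may \emph{shrink} a bundle by passing to a clopen interval of $\Lambda$ and to correspondingly smaller strips.

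A \emph{gridded pattern} records the cell of each of its points and the order of the points in each strip. In the \emph{concatenation} of two gridded patterns, the points of the first come before those of the second in every strip.

\begin{lemma}\label{bundle}
There is a bundle with these further properties.
\begin{itemize}
\item[(B3)] If $v$ is within distance $k$ of the central edge, then every edge of $H$ with an end in $I_v$ lies in a cell.
\item[(B4)] The set $\Pi$ of gridded patterns with at most $k$ points that occur in the cells is closed under concatenation, as far as lengths permit.
\item[(B5)] The central edge is a bridge of $\Gamma$.
\end{itemize}
\end{lemma}
\begin{proof}
Lemma~\ref{curve}, applied with $X$ the set of all vertices of $H$ on one axis, gives a bundle in which $\Gamma$ is a single edge. Call $v$ \emph{complete} if, on every sheet, $\lambda_v$ has no neighbors besides the $\lambda_u$ with $uv\in\Gamma$. Shrinking preserves completeness.

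Suppose that $v$ is within distance $k$ of the central edge and is not complete. If some $\lambda_v$ has no extra neighbor, then the same is true on nearby sheets, by compactness and (B1). In this case shrinking makes $v$ complete. Otherwise, with $X=\{\lambda_v:\lambda\in\Lambda\}$, there is a full rectangle whose second side avoids the strips of the neighbors of $v$ in $\Gamma$. Apply Lemma~\ref{curve} and shrink. After further shrinking, either $\varphi(\lambda_v)=\lambda_u$ on all sheets, for some existing vertex $u$, or the germs $\varphi(\lambda_v)$ lie in a strip disjoint from all the others. Accordingly we add to $\Gamma$ the edge $uv$, or a new vertex adjacent to $v$. As degrees are bounded, this process ends with every vertex within distance $k$ complete.

Given two sheets with a third between them, we may shrink to the \emph{sub-bundle} whose strips consist of the coordinates lying between the two. Choose both very close to one sheet. By completeness and compactness, an edge with an end in the new $I_v$ lies in an old cell, and by (B1) it then lies in a new cell. This gives (B3), which passes to further sub-bundles for the same reason.

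Among these, choose one for which $\Pi$ is minimal. It contains two sub-bundles, one after the other, and each of them contains all of $\Pi$. This gives (B4).

If the central edge lay on a cycle of $\Gamma$, then by (B2) every edge of $H$ in the central cell could be bypassed along its sheet. So $H$ would contain a ray avoiding this cell, and such a ray is not dense. This gives (B5).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{close}]
Take a bundle as in Lemma~\ref{bundle}. Deleting the central edge splits $\Gamma$ into two parts, $\Gamma^-$ and $\Gamma^+$. Let $I^-$ and $I^+$ be the strips at the two ends of the central edge.

A ray in $H$ uses infinitely many edges of the central cell, and these are pairwise disjoint by (B2). Deleting them cuts the ray into finite paths with ends in $I^-\cup I^+$. If one of these paths has an end in each strip, join its ends by a new edge. If not, then two consecutive paths have both ends in $I^-$ and both ends in $I^+$, respectively. Join their ends by two new edges, the earlier end to the earlier end and the later to the later. In either case we obtain a cycle on a finite set of germs.

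Let $\M$ be the matrix of this cycle. Its old cells are as in Section~\ref{germs}. Each new cell is monotone in the sense that makes the directions of $I^-$ and $I^+$ agree. We show that every $\M$-gridded permutation $\sigma$ with at most $k$ points occurs in $M$. This implies that $\Grid(\M)\subseteq\C$.

Call the points of $\sigma$ on new edges \emph{central}. If there are none, Lemma~\ref{forest} applies. Otherwise, mark each edge of $\Gamma$ whose cell contains an edge of the cycle that carries a point of $\sigma$. Let $\Gamma_0$ be the component of the marked edges that contains the central edge, and call the points of $\sigma$ in its cells \emph{inner}. As $\Gamma_0$ has at most $k$ edges, (B3) shows that the other points of $\sigma$ use no germ in a strip of $\Gamma_0$. They lie on a forest in $H$, so they can be realized outside these strips, close to their own germs. It therefore suffices to show that the inner points form a gridded pattern in $\Pi$.

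Let $\sigma^-$ consist of the central points and the inner points in cells of $\Gamma^-$. Replace each new edge by the deleted edge of the ray that has the same end in $I^-$. Then $\sigma^-$ lies on a forest in $H$. By Lemma~\ref{forest} it can be realized in the cells, with the correct order in every strip of $\Gamma^-$.

Other sheets accumulate at each germ of a sheet, while a germ on no sheet has a neighborhood free of sheets. So when we choose the points successively, we can arrange that each central point is separated from every other chosen point by a sheet. By (B1), $\sigma^-$ is then a concatenation of members of $\Pi$ in which each central point is a factor by itself. The same holds for the analogous pattern $\sigma^+$.

By our choice of the new edges and cells, the central points appear in the same order in the two concatenations. The other factors of $\sigma^-$ share no strip with the other factors of $\sigma^+$. Merging the two lists of factors along the central points therefore expresses the inner pattern as a concatenation of members of $\Pi$. By (B4), it lies in $\Pi$.
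\end{proof}

\section{The Algorithm}\label{algorithm}

We can now list the obstructions to partial well-order.

\begin{theorem}\label{structure}
For a finitely based class $\C$ that contains no symmetry of $\Av(231)$, the following are equivalent:
\begin{enumerate}
\item[(1)] $\C$ is pwo,
\item[(2)] every type is safe and $\C$ contains no cyclic grid class, and
\item[(3)] for some $w$, the members of $\C$ have width at most $w$ and every type in $\T_{2w}$ is safe.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{dumbbell} and (G1) show that (1) implies (2). If (3) holds, then the $2w$-cores are labelled pwo by Proposition~\ref{core}(1) and Theorem~\ref{labelled}. So (1) holds by Proposition~\ref{core}(3).

Suppose that (2) holds and that $\C$ has unbounded width. Put $\C^0=\C$, and let $\C^r$ be the class generated by the $r$-cores of the members of $\C^{r-1}$. By Proposition~\ref{core}, $\C^r$ is a subclass of $\C^{r-1}$ that has unbounded width and whose $r$-trails have bounded length. Choose $\sigma_r\in\C^r$ of width at least $r$. For each $r$, all but finitely many of these permutations lie in $\C^r$. So they generate a trail-free class of unbounded width, and Theorem~\ref{close} contradicts (2). Thus $\C$ has bounded width, and (3) follows.
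\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We run two searches in parallel. The first looks for a violation of (2). It tests each type for safety, using Proposition~\ref{dumbbell}. It also tests each cyclic grid class for containment in $\C$, by inspecting its members of length at most $k$.

The second search looks for a proof of (3). For $t=1,2,\dots$, it asks whether all members of $\C$ have incidence graphs of treewidth at most $t$. Deleting a point lowers this treewidth by at most $1$, so the answer is no precisely when some member has treewidth exactly $t+1$.

This last question is decidable. Regard a permutation as a structure with two successor relations. Being such a structure and avoiding $B$ are monadic second-order properties. So is having treewidth greater than $t$, since the excluded minors for treewidth $t$ can be computed~\cite{lagergren}. Satisfiability of monadic second-order sentences over finite structures of treewidth at most $t+1$ is decidable~\cite{ce}. When the answer is yes, we obtain a bound $w$ on the width of $\C$, and we test the finitely many types in $\T_{2w}$.

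By Theorem~\ref{structure}, exactly one of the two searches succeeds.
\end{proof}

\section{Concluding Remarks}\label{remarks}

\noindent{\bf The remaining classes.}
The hypothesis on $\Av(231)$ is used only in Lemma~\ref{curve}. In particular, (3) implies (1), and (1) implies (2), for every finitely based class. So the algorithm can be run on any finite basis, and its answer is correct whenever it halts.

Suppose that it runs forever. Then (2) holds and the width is unbounded. By Lemmas~\ref{forest} and~\ref{ray}, the class contains monotone grid classes whose row/column graphs are arbitrarily long paths. This is the \emph{long path property} of Jel\'\i nek, Opler, and Pek\'arek~\cite{jop}. Thus the algorithm also decides pwo for all finitely based classes without that property. The classes that it may leave undecided have the long path property and contain a symmetry of $\Av(231)$.

\begin{problem}
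Does Theorem~\ref{close} hold for every finitely based class?
\end{problem}

A positive answer would settle the decision problem completely, with the same algorithm. The obstacle is real for our proof. Without Lemma~\ref{curve}, the paths of $H$ can fork at every scale on both sides of every edge, and then two nearby paths need not admit a common splice. We do not know whether a finite basis can force this behavior.

\minisec{Running time}
The cycle in Theorem~\ref{close} comes from an ultraproduct and Zorn's Lemma, so the proof gives no explicit bound on its length. The algorithm nevertheless shows that computable bounds exist. Among the classes of Theorem~\ref{main} with basis elements of length at most $k$, both the widths of those that are pwo and the sizes of the smallest obstructions in the others are bounded by computable functions of $k$. It would be interesting to know how fast these functions grow.

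\end{document}
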